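\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainres}{Main Result}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\newcommand{\E}{\mathrm{e}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sloc}{\mathcal{S}^{\mathrm{loc}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

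\title{Quantum Markov networks that are not thermal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibbs states of short-range quantum spin systems have a finite Markov length at every temperature. We show that the converse, which is the missing half of an approximate quantum Hammersley--Clifford theorem, is false in every dimension $D\ge2$.

The counterexample is a weakly depolarized array of triangular color codes. Its conditional mutual information decays exponentially for \emph{every} tripartition of the lattice, it is uniformly positive, and it has no correlations beyond distance two. Nevertheless, its trace distance from all Gibbs states of quasi-local Hamiltonians tends to one, even if hidden spins are allowed.

We also determine how much of the converse survives. A state with finite Markov length is within relative entropy $1/R$ per site of a Gibbs state of range $R$, and within $1/R^2$ if its mutual information decays as well. Both statements hold, and are optimal, up to logarithmic factors.
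\end{abstract}

\tableofcontents

\section{Introduction}

Conditional independence is the form that locality takes in probability theory. It underlies (i)~the definition of a Markov chain, (ii)~the description of lattice systems in equilibrium by their conditional distributions, and (iii)~the graphical models of statistics~\cite{Lau}. Its link with physics is the Hammersley--Clifford theorem~\cite{HC}: a strictly positive distribution is a Markov network if and only if it is the Gibbs distribution of a local Hamiltonian.

For quantum systems, conditional independence is measured by the conditional mutual information $I(A:C|B)$. It is small when the loss of $A$ can be repaired by acting on $B$ alone~\cite{FR}. The distance over which it decays is called the \emph{Markov length}. This length has become a basic tool in the study of mixed-state phases~\cite{SH}, where it plays a role similar to that of the inverse spectral gap for ground states.

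It was proved very recently that all short-range quantum Gibbs states have a finite Markov length~\cite{NK}. To complete the analogy with the classical theorem, one has to answer the following question:
\begin{quote}
Is every state with a finite Markov length close to the Gibbs state of a quasi-local Hamiltonian?
\end{quote}
For open spin chains the answer is yes~\cite{KB}. In higher dimensions the question is posed as an open problem in~\cite{NK}. Our aims here are the following.
\begin{itemize}
\item[(i)] We show that the answer is no for all $D\ge2$, even under uniform positivity and strict clustering (Section~\ref{sec:main}).
\item[(ii)] We find the optimal rate, up to logarithms, at which such states can be approximated \emph{per site} by Gibbs states of increasing range (Section~\ref{sec:rates}).
\end{itemize}

\subsection{The Hammersley--Clifford theorem for quantum spin systems}

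The exact theory is due to Leifer and Poulin~\cite{LP} and to Brown and Poulin~\cite{BP}. Exact quantum Markov networks of full rank are Gibbs states of local Hamiltonians, and Gibbs states of \emph{commuting} local Hamiltonians are exact Markov networks. For non-commuting Hamiltonians only an approximate correspondence is possible.

The direction from Gibbs states to Markov networks was developed in~\cite{KB,Kuw,CR,Yang}. Nishikawa and Kuwahara~\cite{NK}, who also report independent proofs by Kim and by Yang, obtained its global form: for every partition of the lattice into $A$, $B$ and $C$,
\begin{equation}\label{eq:NK}
I(A:C|B)\le C_0\min\{|\partial A|,|\partial C|\}\,\E^{-d(A,C)/\xi},
\end{equation}
with constants that do not depend on the size of the system.

Much less is known in the opposite direction. Kato and Brand\~ao~\cite{KB} proved that on an open chain~\eqref{eq:NK} implies closeness to a Gibbs state of logarithmic range. If positivity is dropped, already classical Markov networks on a cycle need not be Gibbs~\cite{Mou}, or even limits of Gibbs distributions~\cite{MS,GMS}. These examples, however, rely on hard constraints. When they are stretched over a large lattice, they also have long-range correlations. They leave open whether the converse holds under the positivity hypothesis of Hammersley and Clifford, or for states with a finite correlation length.

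\subsection{A constraint that no cut can detect}

A Gibbs state maximizes the entropy among all states with the same local marginals. For this reason, code states of quantum error-correcting codes are standard examples of states that are not generated by few-body Hamiltonians~\cite{HNO,Zhou,HG}: randomizing the logical qubits raises the entropy and leaves the local marginals unchanged.

One might expect the conditional mutual information to detect any such non-local constraint. For the toric code on a torus it does. Although the noisy toric code has a finite Markov length for tripartitions into a disk, an annulus and the exterior~\cite{SH}, a fixed logical state violates~\eqref{eq:NK} when $A$ and $C$ are suitable parallel bands around the torus.

The triangular color code~\cite{BM} behaves differently. However the triangle is divided into two parts, one of them supports the logical $Z$ operator. Hence, for \emph{each} cut, the constraint $Z=1$ can be moved entirely to one side, and it contributes nothing to the conditional mutual information. Yet it cannot be moved into a small region. Our main work is to show that this survives weak noise, with the prefactor in~\eqref{eq:NK}, and to turn the resulting entropy deficit into a bound on the trace distance.

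\subsection{Discussion of the main result}

\begin{mainres}[see Theorem~\ref{thm:main}]
Let $D\ge2$. On every large box of side $L$ there is a state $\rho$ of qubits that satisfies~\eqref{eq:NK} with constants independent of $L$, is uniformly positive, and factorizes over sets at distance three or more, such that
\[
\tfrac12\norm{\rho-\sigma}_1\ge1-C_1(1+J)\,L^{-1/4}
\]
for every Gibbs state $\sigma$ of a few-body Hamiltonian with strength at most $J$ per site.
\end{mainres}

The class of Hamiltonians includes those of polylogarithmic range and strength, and those with exponential or stretched exponential tails. The Hamiltonian may also act on hidden spins that are traced out. In particular, $\rho$ cannot be approximated by applying a shallow circuit of channels to a Gibbs state (Corollary~\ref{cor:circuit}). In the language of~\cite{CPG,SH}, its mixed-state phase contains no Gibbs state.

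The proofs use several known tools: the cleaning lemma of Bravyi and Terhal~\cite{BT}, the cluster counting behind threshold theorems~\cite{DKLP,KP}, and van den Berg's exchange of two samples on clusters of disagreement~\cite{vdB}. The upper bounds in Section~\ref{sec:rates} combine the partition of Bravyi, Poulin and Terhal~\cite{BPT} with the entropy decomposition of~\cite{PH,Kim}.

\subsection{Structure of the paper}

Section~\ref{sec:setup} fixes the notation. In Section~\ref{sec:main} we state Theorem~\ref{thm:main}, construct the state, and reduce the theorem to two propositions. Section~\ref{sec:rates} presents the approximation rates. The proofs for these two sections are given in Sections~\ref{sec:proofs} and~\ref{sec:rateproofs}, and three elementary lemmata are collected in Appendix~\ref{app}.

\section{Mathematical framework}\label{sec:setup}

\subsection{Spatial structure and entropies}

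Let $D\ge2$, $\Lambda=\{0,\dots,L-1\}^D$ and $N=L^D$. Distances $d(\cdot,\cdot)$ and diameters refer to the maximum norm. For $X\subset\Lambda$ we write
\[
X^c=\Lambda\setminus X,\qquad X^{+w}=\{x\in\Lambda: d(x,X)\le w\},\qquad \partial X=\{x\in X:d(x,X^c)=1\}.
\]
Disjoint unions are abbreviated by juxtaposition.

Each site carries the Hilbert space $\mathbb C^q$. For a state $\rho$, let $\rho_X$ be its marginal on $X$ and $S(X)_\rho$ the von Neumann entropy of this marginal. Logarithms are natural. We use
\begin{gather*}
S(A|B)=S(AB)-S(B),\qquad I(A:C)=S(A)+S(C)-S(AC),\\
I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC),
\end{gather*}
and the relative entropy $S(\rho\Vert\sigma)=\tr\rho(\log\rho-\log\sigma)$. The Shannon entropy of a random variable is denoted by $\mathsf H$.

\subsection{Interactions and Gibbs states}

An \emph{interaction} $\Phi$ assigns to every non-empty $Z\subset\Lambda$ a self-adjoint operator $\Phi(Z)$ supported in $Z$. We absorb the temperature into $\Phi$ and set
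\[
H_\Phi=\sum_Z\Phi(Z),\qquad \sigma_\Phi=\frac{\E^{-H_\Phi}}{\tr \E^{-H_\Phi}},\qquad
\norm{\Phi}=\max_{x\in\Lambda}\sum_{Z\ni x}|Z|^2\,\norm{\Phi(Z)}.
\]
The interaction has \emph{range $R$} if $\Phi(Z)=0$ whenever $\diam Z>R$. Since $|Z|\le(1+\diam Z)^D$, the usual norms of quasi-local interactions control $\norm\Phi$. Note that $\norm\Phi$ itself requires no spatial decay.

An \emph{interaction with hidden spins} is an interaction for the site spaces $\mathbb C^q\otimes\cK_x$, where the $\cK_x$ have arbitrary finite dimensions. We denote by $\sigma_\Phi^{\mathrm{vis}}$ the state obtained from $\sigma_\Phi$ by tracing out all $\cK_x$. Ordinary interactions are the case $\cK_x=\mathbb C$.

\section{Main result: Markov networks far from all Gibbs states}\label{sec:main}

\subsection{Failure of the converse}

We consider three conditions on a state $\rho$, with parameters $\xi,C_0,p>0$.

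\begin{description}
\item[(M) Finite Markov length.] The bound~\eqref{eq:NK} holds for every partition $\Lambda=ABC$ with $A,C\ne\emptyset$.
\item[(C) Clustering.] For all disjoint non-empty $X,Y\subset\Lambda$,
\[
I(X:Y)_\rho\le C_0\min\{|X|,|Y|\}\,\E^{-d(X,Y)/\xi}.
\]
\item[(P) Uniform positivity.] For every site $x$, we have $\rho\ge\frac pq\,\unit_x\otimes\rho_{\Lambda\setminus\{x\}}$.
\end{description}
Condition (P) implies that $\rho$ has full rank. For a classical state it says that all single-site conditional probabilities are at least $p/q$. From now on we put
\[
p_0=(2\E^2\,25^D)^{-4}.
\]

\begin{theorem}[Markov networks need not be thermal]\label{thm:main}
Let $D\ge2$ and $q=2$. There are constants $C_0\ge2$ and $C_1$, depending only on $D$, with the following property. For every $p\in(0,p_0]$ and $L\ge81$ there is a state $\rho$ on $\Lambda$ such that
\begin{itemize}
\item[(i)] $\rho$ satisfies \textup{(M)}, \textup{(C)} and \textup{(P)} with $\xi=16$;
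\item[(ii)] $\rho_{XY}=\rho_X\otimes\rho_Y$ whenever $d(X,Y)\ge3$;
\item[(iii)] for every interaction $\Phi$, with or without hidden spins,
\[
\tfrac12\norm{\rho-\sigma_\Phi^{\mathrm{vis}}}_1\ge1-C_1\,(1+\norm\Phi)\,L^{-1/4}.
\]
\end{itemize}
\end{theorem}

A \emph{channel circuit of depth $m$} is a composition of $m$ layers, each consisting of channels on disjoint pairs of neighboring qubits.

\begin{cor}[No Gibbs state in the same phase]\label{cor:circuit}
There is $C_2=C_2(D)$ such that the state of Theorem~\ref{thm:main} satisfies
\[
\tfrac12\norm{\rho-\mathcal E(\sigma_\Phi)}_1\ge1-C_2\,m^{3D}\bigl(\norm\Phi+m+\log L\bigr)L^{-1/4}
\]
for every interaction $\Phi$ and every channel circuit $\mathcal E$ of depth $m\ge1$.
\end{cor}

\begin{proof}
Dilate each channel to a unitary, using an ancilla of dimension $16$ placed at one of its two sites. This gives a unitary circuit $U$ of depth $m$ and hidden spaces of dimension at most $16^m$, each starting in a pure state $|0\rangle$. Let $\lambda=\log(16^mNL)$ and
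\[
H_\Psi=U\Bigl(H_\Phi+\lambda\sum_x\bigl(\unit-|0\rangle\langle0|\bigr)_{\cK_x}\Bigr)U^*.
\]
The Gibbs state of the second summand is within trace distance $N16^m\E^{-\lambda}=1/L$ of the pure ancilla state. Hence $\frac12\norm{\sigma_\Psi^{\mathrm{vis}}-\mathcal E(\sigma_\Phi)}_1\le1/L$. Conjugation by $U$ enlarges a support $Z$ to at most $Z^{+m}$, so that $\norm\Psi\le(2m+1)^{3D}(\norm\Phi+\lambda)$. Now apply Theorem~\ref{thm:main}\,(iii) to $\Psi$.
\end{proof}

\subsection{Noisy color codes and proof of Theorem~\ref{thm:main}}\label{sec:construction}

Let $\ell=2k+1\ge3$ and consider the integer points $(i,j)$ with $i,j\ge0$ and $i+j\le3k$. Call those with $i-j\equiv1\pmod 3$ \emph{centers}, and let $T$ be the set of the remaining ones. The \emph{plaquette} of a center $f$ is
\[
T\cap\bigl(f+\{\pm(1,0),\pm(0,1),\pm(1,-1)\}\bigr).
\]
Plaquettes have diameter at most $2$, and each site lies in at most three of them. Let $\cC\subset\F_2^T$ be the span of their indicator vectors, and let $\unit_T$ be the all-ones vector. This defines the triangular color code on the hexagonal lattice. We use the following standard facts about it.

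\begin{lem}[Triangular color code, \cite{BM,LAR}]\label{lem:code}
The number $|T|=(3\ell^2+1)/4$ is odd, and $\cC^\perp$ is the disjoint union of $\cC$ and $\cC+\unit_T$. Every vector in $\cC+\unit_T$ has weight at least $\ell$. The indicator vectors of the three sides of $T$ belong to $\cC+\unit_T$.
\end{lem}

Note that $|T|\le\ell^2$ and that $T$ fits into a square of $2\ell\times2\ell$ sites. For $\ell\le L/2$ we can therefore place
\begin{equation}\label{eq:K}
K=\Bigl\lfloor\frac L{2\ell}\Bigr\rfloor^2L^{D-2}\ge\frac N{16\ell^2}
\end{equation}
disjoint translates of $T$ in $\Lambda$, parallel to the first two axes. We call them \emph{tiles}. Let $\psi$ be the tensor product of the vectors $|\cC|^{-1/2}\sum_{c\in\cC}|c\rangle$ on the tiles and of $|0\rangle$ on all other sites. Let $\tau_x$ be the channel that replaces the qubit at $x$ by the maximally mixed state, and define
\[
\rho_{\ell,p}=\mathcal N\bigl(|\psi\rangle\langle\psi|\bigr),\qquad
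\mathcal N=\prod_{x\in\Lambda}\bigl((1-p)\,\mathrm{id}+p\,\tau_x\bigr).
\]

Theorem~\ref{thm:main} follows from two propositions, which are proved in Section~\ref{sec:proofs}. In both, $\ell$ is odd, $3\le\ell\le L/2$ and $0<p\le p_0$.

\begin{prop}[Markov property]\label{prop:markov}
There is $C_0\ge2$, depending only on $D$, such that $\rho_{\ell,p}$ has properties \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main}.
\end{prop}

\begin{prop}[A test that Gibbs states fail]\label{prop:test}
There is a projection $Q$ on the qubits such that $\tr(\rho_{\ell,p}Q)\ge1-2N\E^{-2\ell}$, while every interaction $\Phi$ with hidden spins satisfies
\[
\tr(\sigma_\Phi^{\mathrm{vis}}Q)\le\frac{16\ell^2}N+\norm\Phi\Bigl(\frac{47\ell^3}{\sqrt N}+\frac{370}\ell\Bigr).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an odd $\ell\in[L^{1/4},L^{1/4}+2]$ and take $\rho=\rho_{\ell,p}$. Parts (i) and (ii) are Proposition~\ref{prop:markov}. Part (iii) follows from Proposition~\ref{prop:test}, because $N\ge L^2$ and $\frac12\norm{\rho-\sigma}_1\ge\tr(\rho-\sigma)Q$ for every state $\sigma$.
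\end{proof}

\section{How close to thermal is a Markov network?}\label{sec:rates}

Theorem~\ref{thm:main} excludes closeness of the whole state, but one can still ask for closeness per site. We measure it by
\[
\gamma_R(\rho)=\frac1N\inf\bigl\{S(\rho\Vert\sigma_\Phi):\Phi\text{ has range }R\bigr\}.
\]
Here there are no hidden spins, and there is \emph{no} restriction on the strength of $\Phi$. On an open chain, (M) implies that $\gamma_R$ decays exponentially in $R$~\cite{KB}. In higher dimensions the optimal decay is a power law.

\begin{theorem}[Optimal approximation rates]\label{thm:rates}
Let $D\ge2$ and let $R\ge2$ be an integer. There is a constant $c$, depending only on $D$, $q$, $\xi$ and $C_0$, such that
\begin{itemize}
\item[(i)] \textup{(M)} implies $\gamma_R(\rho)\le c\,R^{-1}\log R$;
\item[(ii)] \textup{(M)} and \textup{(C)} together imply $\gamma_R(\rho)\le c\,R^{-2}(\log R)^2$.
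\end{itemize}
Conversely, let $L\ge4R+2$, and let $q$, $\xi$, $C_0$ and $p$ be as in Theorem~\ref{thm:main}. Then
\begin{itemize}
\item[(iii)] some state with \textup{(M)} has $\gamma_R(\rho)\ge1/(120R)$;
\item[(iv)] some state with \textup{(M)}, \textup{(C)} and \textup{(P)} has $\gamma_R(\rho)\ge1/(200R^2)$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:rateproofs}. Taking $L=4R+2$ in (iv), we see that the total relative entropy can be of order $L^{D-2}$ even when interactions of arbitrary strength and of range proportional to $L$ are admitted.

\begin{rmk}[A stronger Markov property]
Suppose that $I(A:C|B)\le C_0|A|\E^{-d(A,C)/\xi}$ holds for \emph{all} disjoint triples, whether or not they cover $\Lambda$. Order the sites and condition each of them only on the earlier sites within distance $R/2$, as in~\cite{PH}. Lemma~\ref{lem:duality} then gives $\gamma_R\le C_0\E^{-R/(2\xi)}$. A Markov property for subsystems holds at high temperature~\cite{KYL}, but it can fail for Gibbs states at low temperature, see the discussion in~\cite{NK}. It is thus sufficient but not necessary for thermality, whereas (M) is necessary but not sufficient.
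\end{rmk}

\begin{rmk}[Translation invariance]
Our examples use the boundaries of the triangles. We do not know whether the converse holds for translation-invariant states on a torus that satisfy (M), (C) and (P).
\end{rmk}

\section{Noisy color codes: Proofs of Propositions~\ref{prop:markov} and~\ref{prop:test}}\label{sec:proofs}

\subsection{Stabilizers and clusters}

We label Pauli operators $W(v)$, up to a phase, by vectors $v\in(\F_2^2)^\Lambda$. The symplectic form $\langle v,w\rangle$ vanishes if and only if $W(v)$ and $W(w)$ commute, and we then say that $v$ and $w$ commute. We write $|v|=|\supp v|$. The channel $\mathcal N$ applies $W(e)$ for a random \emph{error} $e$, whose components are independent and non-zero with probability at most $p$.

The \emph{checks} are the $X$-type and the $Z$-type Pauli operators on the plaquettes of all tiles, together with the single-site $Z$ operators outside the tiles. Let $\Sloc$ be the span of their labels. Their joint $+1$ eigenspace $\cQ$ has dimension $2^K$. The vector $\psi\in\cQ$ is the stabilizer state of
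\[
\cS=\Sloc+\operatorname{span}\{z_T:T\text{ a tile}\},
\]
where $z_T$ labels the product of the $Z$ operators on $T$. For $X\subset\Lambda$, let $\cS_X$ consist of the elements of $\cS$ supported in $X$. Let $s_X(e)$ be the restriction of the functional $\langle\cdot,e\rangle$ to $\cS_X$. By Lemma~\ref{lem:entropy}, the state $\rho=\rho_{\ell,p}$ satisfies
\begin{equation}\label{eq:entropy}
S(X)_\rho=(|X|-\dim\cS_X)\log2+\mathsf H(s_X(e)).
\end{equation}
The same formula without the last term holds for $\psi$.

In this section, a set of sites is \emph{connected} if it is connected by steps of length at most $2$. The \emph{clusters} of $v$ are the restrictions of $v$ to the connected components of $\supp v$. We use two facts repeatedly.
\begin{itemize}
\item[(F1)] If $v$ commutes with a check, then so does each cluster of $v$. Indeed, a check meets at most one cluster.
\item[(F2)] If $v$ commutes with all checks and $|v|<\ell$, then $v\in\Sloc$. This follows from Lemma~\ref{lem:code}, applied to the $X$ and $Z$ parts of $v$ on each tile.
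\end{itemize}

The next lemma is the reason for choosing the color code. Its first step is the cleaning lemma of~\cite{BT} for a code whose $X$ and $Z$ checks coincide.

\begin{lem}[Every cut splits the stabilizer]\label{lem:split}
For every $X\subset\Lambda$, the space $\cS$ is spanned by $\cS_X$, by $\cS_{X^c}$ and by the checks that meet both $X$ and $X^c$. In particular, $\cS=\cS_{X^{+2}}+\cS_{X^c}$.
\end{lem}

\begin{proof}
It suffices to show, for each tile $T$, that $\cC+\unit_T$ contains a vector supported in $Y=T\cap X$ or a vector supported in $T\setminus Y$. Suppose there is none of the first kind. Then every vector of $\cC^\perp$ supported in $Y$ lies in $\cC$ and hence has even weight. These vectors form the orthogonal complement in $\F_2^Y$ of the space $\{c|_Y:c\in\cC\}$. Therefore this space contains $\unit_Y$. If $c\in\cC$ satisfies $c|_Y=\unit_Y$, then $c+\unit_T$ is supported in $T\setminus Y$.
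\end{proof}

\subsection{The Markov property: Proof of Proposition~\ref{prop:markov}}

Write $\rho=\rho_{\ell,p}$.

\medskip\noindent\emph{Step 1: Positivity and clustering.}
For each $x$ we have $\rho=(1-p)\omega+p\,\tau_x(\omega)$ with some state $\omega$. Since $\tau_x(\omega)=\tau_x(\rho)$, this gives $\rho\ge p\,\tau_x(\rho)$, which is (P).

Let $\Lambda=ABC$ with $d(A,C)\ge3$. Lemma~\ref{lem:split} gives $\cS_{AB}+\cS_{BC}=\cS$, and clearly $\cS_{AB}\cap\cS_{BC}=\cS_B$. Hence
\begin{equation}\label{eq:dim}
\dim\cS_{AB}+\dim\cS_{BC}=\dim\cS_B+\dim\cS,
\end{equation}
that is, $I(A:C|B)_\psi=0$. As $\psi$ is pure, also $I(A:C)_\psi=0$. The channel $\mathcal N$ acts site by site, so $\rho_{AC}=\rho_A\otimes\rho_C$. This proves property (ii). Condition (C) follows, because $I(X:Y)\le2\log2\cdot\min\{|X|,|Y|\}$ at distances one and two.

\medskip\noindent\emph{Step 2: Small and large distances.}
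It remains to prove (M). Fix a partition and let $r=d(A,C)$. By the symmetry between $A$ and $C$, it is enough to obtain the prefactor $|\partial A|$.

A check that meets both $A$ and $A^c$ contains a site within distance one of $\partial A$. So there are at most $6\cdot3^D|\partial A|$ such checks. By data processing and Lemma~\ref{lem:split},
\[
I(A:C|B)_\rho\le I(A:A^c)_\psi=(\dim\cS-\dim\cS_A-\dim\cS_{A^c})\log2\le6\cdot3^D|\partial A|.
\]
This settles the case $r<8$. If $r\ge2\ell$, no tile meets both $A$ and $C$. Since $\rho$ is a product over the tiles and the remaining sites, $I(A:C|B)_\rho=0$ in that case. We may thus assume $8\le r<2\ell$.

\medskip\noindent\emph{Step 3: Reduction to a classical quantity.}
Set
\[
\Lambda_1=\{x:d(x,A)\le r/2+2\}\subset AB,\qquad \Lambda_2=\{x:d(x,A)>r/2\}\subset BC.
\]
By Lemma~\ref{lem:split}, every $g\in\cS$ can be written as $g_1+g_2$ with $g_i\in\cS_{\Lambda_i}$. If $g$ vanishes on $C$, so does $g_2$. If $g$ vanishes on $A$, so does $g_1$. Consequently,
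\[
\cS_{AB}=\cS_{\Lambda_1}+\cS_{B\cap\Lambda_2},\qquad
\cS_{BC}=\cS_{B\cap\Lambda_1}+\cS_{\Lambda_2},\qquad
\cS_B=\cS_{B\cap\Lambda_1}+\cS_{B\cap\Lambda_2}.
\]
Put $U_i=s_{\Lambda_i}(e)$ and $V_i=s_{B\cap\Lambda_i}(e)$, so that $V_i$ is a function of $U_i$. From~\eqref{eq:entropy} and~\eqref{eq:dim} we obtain
\begin{align*}
I(A:C|B)_\rho&=\mathsf H(U_1,V_2)+\mathsf H(V_1,U_2)-\mathsf H(V_1,V_2)-\mathsf H(U_1,U_2)\\
&=I(U_1:U_2\,|\,V_1,V_2).
\end{align*}
Let $t=t(e)$ be the list of the values $\langle g,e\rangle$, where $g$ runs over the checks supported in $B$. It is a function of $(V_1,V_2)$. The chain rule therefore yields
\begin{equation}\label{eq:classical}
I(A:C|B)_\rho=I(U_1:U_2\,|\,V_1,V_2,t)\le I(U_1,V_1:U_2,V_2\,|\,t)=I(U_1:U_2\,|\,t).
\end{equation}

\medskip\noindent\emph{Step 4: Exchanging two errors.}
Let $e$ and $e'$ be two copies of the error that have the same value of $t$ and are independent given this value. Their joint law is
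\begin{equation}\label{eq:law}
\frac{\mathbb P(e)\,\mathbb P(e')}{\mathbb P(t(e))}\quad\text{if }t(e)=t(e'),\qquad\text{and zero otherwise.}
\end{equation}
By (F1), every cluster of $e+e'$ commutes with all checks supported in $B$. We sort the clusters and write
\[
e+e'=a_1+a_2+a_3+b.
\]
Here $a_1$ collects the clusters that miss $\Lambda_1$, and $a_2$ those that miss $\Lambda_2$. The remaining clusters meet both sets. Those with fewer than $r/8$ sites form $a_3$, and the others form $b$.

A cluster with $n$ sites has diameter at most $2(n-1)$. A cluster in $a_3$ therefore has distance at least $r/2-2n>r/4\ge2$ from both $A$ and $C$. All checks that meet it are then supported in $B$, so it commutes with every check. Since $n<\ell$, (F2) shows that $a_3\in\Sloc$. In particular, $a_3$ commutes with all of $\cS$.

Consider the map $(e,e')\mapsto(e+a_1,e'+a_1)$. It leaves $e+e'$ unchanged, so it is an involution. It exchanges $e_x$ and $e'_x$ on $\supp a_1$, so it preserves $\mathbb P(e)\mathbb P(e')$. It also preserves $t$. Hence it preserves the law~\eqref{eq:law}, and $(\tilde e,t)$ with $\tilde e=e+a_1$ has the same distribution as $(e,t)$.

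Since $a_1$ misses $\Lambda_1$ and $e'=\tilde e+a_2+a_3+b$, we have
\[
s_{\Lambda_1}(e)=s_{\Lambda_1}(\tilde e),\qquad s_{\Lambda_2}(e')=s_{\Lambda_2}(\tilde e)+s_{\Lambda_2}(b).
\]
Using the conditional independence of $e$ and $e'$, we find
\begin{align*}
\mathsf H(U_1|t)+\mathsf H(U_2|t)&=\mathsf H\bigl(s_{\Lambda_1}(e),s_{\Lambda_2}(e')\,\big|\,t\bigr)\\
&\le\mathsf H\bigl(s_{\Lambda_1}(\tilde e),s_{\Lambda_2}(\tilde e)\,\big|\,t\bigr)+\mathsf H(b)
=\mathsf H(U_1,U_2|t)+\mathsf H(b).
\end{align*}
Together with~\eqref{eq:classical}, this gives $I(A:C|B)_\rho\le\mathsf H(b)$.

\medskip\noindent\emph{Step 5: The entropy of the large clusters.}
Suppose that $b_y\ne0$, and let $n\ge r/8$ be the size of the cluster containing $y$. This cluster contains a site outside $A$ and a site within distance $r$ of $A$. Hence $d(y,\partial A)\le2n+r\le10n$, and so
\[
n\ge n_y:=\frac r{16}+\frac{d(y,\partial A)}{20}.
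\]
At least half of the cluster lies in $\supp e$, or at least half of it lies in $\supp e'$. By Lemma~\ref{lem:peierls},
\[
\pi_y:=\mathbb P(b_y\ne0)\le4\E^{-2n_y}.
\]
As $b_y$ takes four values, $\mathsf H(b_y)\le\pi_y\log(3\E/\pi_y)\le3\sqrt{\pi_y}$. We conclude that
\[
I(A:C|B)_\rho\le\sum_y\mathsf H(b_y)\le6\,|\partial A|\,\E^{-r/16}\sum_{y\in\mathbb Z^D}\E^{-d(y,0)/20}.
\]
This proves (M) with $\xi=16$. \qed

\subsection{Distance from Gibbs states: Proof of Proposition~\ref{prop:test}}

We call $e$ \emph{sparse in the tile $T$} if every connected set $Y\subset T$ with $|Y|\ge\ell$ satisfies $|Y\cap\supp e|\le|Y|/4$. We call it \emph{sparse} if it is sparse in every tile.

\begin{lem}\label{lem:sparse}
Let $e$ and $e'$ be sparse in $T$, and let $|w|<\ell/2$. If $v=e+e'+w$ commutes with the checks of $T$, then $v|_T\in\Sloc$.
\end{lem}

\begin{proof}
A cluster of $v|_T$ with $n\ge\ell$ sites would satisfy $n\le n/4+n/4+|w|<n$. So all clusters have fewer than $\ell$ sites, and (F1) and (F2) apply.
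\end{proof}

\noindent\emph{Step 1: The test.}
The \emph{syndrome} of $e$ is the list of the values $\langle g,e\rangle$ over all checks $g$. Syndromes label the joint eigenspaces of the checks. Call a syndrome \emph{good} if it is the syndrome of a sparse error, and choose one such error $e_s$ for every good syndrome $s$. Let $\Pi$ be the projection onto the orthogonal sum
\[
\ran\Pi=\bigoplus_{s\text{ good}}W(e_s)\,\cQ\;\cong\;\cK\otimes\cQ,\qquad W(e_s)\varphi\leftrightarrow|s\rangle\otimes\varphi.
\]
Sparseness is a separate condition on each tile. Hence $\Pi=\prod_T\Pi_T$, where $\Pi_T$ is a projection supported in $T$.

Let $Q=\unit_\cK\otimes|\psi\rangle\langle\psi|$ on $\ran\Pi$, and $Q=0$ on its complement. If $e$ is sparse with syndrome $s$, then $e+e_s\in\Sloc$ by Lemma~\ref{lem:sparse}. Thus $W(e)\psi\in\ran Q$. By Lemma~\ref{lem:peierls}, the error is sparse with probability at least $1-2N\E^{-2\ell}$. This proves the first claim.

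Next, let $|w|<\ell/2$ and let $s,s'$ be good. The compression of $W(e_{s'})^*W(w)W(e_s)$ to $\cQ$ vanishes unless $e_{s'}+w+e_s$ commutes with all checks. In that case it is a scalar, again by Lemma~\ref{lem:sparse}. So $\Pi W(w)\Pi$ acts trivially on the factor $\cQ$. From now on we include the hidden spins in $\cK$. Expanding in Pauli operators, we obtain
\begin{equation}\label{eq:KL}
\Pi\,\Phi(Z)\,\Pi\in\mathcal B(\cK)\otimes\unit_\cQ\qquad\text{whenever }|Z|<\ell/2.
\end{equation}

\medskip\noindent\emph{Step 2: Erasing the logical qubits.}
Let $\sigma=\sigma_\Phi$ and $\Pi^\perp=\unit-\Pi$. Define
\[
\cT(\sigma)=\cW(\Pi\sigma\Pi)+\Pi^\perp\sigma\Pi^\perp,\qquad \cW(\omega)=\tr_\cQ\omega\otimes2^{-K}\unit_\cQ.
\]
The Gibbs variational principle gives
\begin{equation}\label{eq:var}
S(\cT(\sigma))-S(\sigma)\le\tr\bigl((\cT(\sigma)-\sigma)H_\Phi\bigr).
\end{equation}

Write $\Pi\sigma\Pi=\mu\,\omega$ with a state $\omega$ and $\mu\in(0,1]$. The pinched state $\Pi\sigma\Pi+\Pi^\perp\sigma\Pi^\perp$ has entropy at least $S(\sigma)$. It differs from $\cT(\sigma)$ only in the first block, so
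\[
S(\cT(\sigma))-S(\sigma)\ge\mu\bigl(S(\cW(\omega))-S(\omega)\bigr)=\mu\,S(\omega\Vert\cW(\omega)).
\]
Since $\tr(\cW(\omega)Q)=2^{-K}$, data processing under the measurement of $Q$ shows that $S(\omega\Vert\cW(\omega))\ge(K\tr(\omega Q)-1)\log2$. Therefore
\begin{equation}\label{eq:gain}
S(\cT(\sigma))-S(\sigma)\ge\bigl(K\tr(\sigma Q)-1\bigr)\log2.
\end{equation}

\medskip\noindent\emph{Step 3: The energy cost.}
Put $J=\norm\Phi$, so that $\sum_Z|Z|^3\norm{\Phi(Z)}\le NJ$. The terms with $|Z|\ge\ell/2$ contribute at most $2(2/\ell)^3NJ$ to the right-hand side of~\eqref{eq:var}.

Let $|Z|<\ell/2$. By~\eqref{eq:KL}, the map $\cW$ does not change the expectation of $\Phi(Z)$. Hence
\[
\tr\bigl((\cT(\sigma)-\sigma)\Phi(Z)\bigr)=-2\operatorname{Re}\tr\bigl(\sigma\,\Pi\,\Phi(Z)\,\Pi^\perp\bigr).
\]
Factorize $\Pi=\Pi'\Pi''$, where $\Pi'$ is the product of the $\Pi_T$ over the tiles meeting $Z$. As $\Pi''$ commutes with $\Phi(Z)$, we have
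\[
\Pi\,\Phi(Z)\,\Pi^\perp=\Pi\,\Phi(Z)\,E_Z,\qquad E_Z=\Pi''(\unit-\Pi').
\]
By the Cauchy--Schwarz inequality, the contribution of $Z$ is at most $2\norm{\Phi(Z)}\,(\tr\sigma E_Z)^{1/2}$.

Measure all the commuting projections $\Pi_T$ in the state $\sigma$, and let $\mathfrak B$ be the random set of tiles with outcome zero. Then $\tr\sigma E_Z$ is the probability that $\mathfrak B$ is non-empty and that \emph{every} tile in $\mathfrak B$ meets $Z$. For a fixed non-empty $\mathfrak B$, all sets $Z$ with this property meet one given tile, which has at most $\ell^2$ sites. Thus
\[
\sum_Z\norm{\Phi(Z)}\,\tr\sigma E_Z\le\ell^2J.
\]
We also have $\sum_Z\norm{\Phi(Z)}\le NJ$. A second use of the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:cost}
\tr\bigl((\cT(\sigma)-\sigma)H_\Phi\bigr)\le2J\ell\sqrt N+16JN\ell^{-3}.
\end{equation}
Inserting~\eqref{eq:gain} and~\eqref{eq:cost} into~\eqref{eq:var}, we arrive at
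\[
\tr(\sigma Q)\le\frac1K+\frac{2J\ell\sqrt N+16JN\ell^{-3}}{K\log2}.
\]
The second claim follows from~\eqref{eq:K}. \qed

\section{Approximation rates: Proof of Theorem~\ref{thm:rates}}\label{sec:rateproofs}

We write $\rho'\sim_R\rho$ if the two states have the same marginals on all sets of diameter at most $R$. By Lemma~\ref{lem:duality},
\begin{equation}\label{eq:dual}
N\gamma_R(\rho)=\max_{\rho'\sim_R\rho}S(\rho')-S(\rho).
\end{equation}

\subsection{Upper bounds}

Let $a=\lfloor R/2\rfloor$ and $w=\lceil2\xi\log R\rceil$. If $L\le R$, then $\gamma_R=0$. If $w\ge a/3$, then $R$ is bounded in terms of $\xi$, and the trivial bound $\gamma_R\le\log q$ suffices. So assume $L>R$ and $w<a/3$, and fix $\rho'\sim_R\rho$.

\medskip\noindent\emph{Proof of (i).}
Call an integer \emph{marked} if its residue modulo $a$ lies in $\{0,\dots,w-1\}$. Let $G$ be the set of sites with at least one marked coordinate. Then $|G|\le2DNw/a$.

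The complement of $G$ consists of boxes $A_i$. Their buffers $B_i=A_i^{+w}\setminus A_i$ lie in $G$, and $\diam A_iB_i\le R$. By the chain rule and strong subadditivity,
\[
S(\rho')\le S(G)_{\rho'}+\sum_iS(A_i|B_i)_{\rho'},\qquad
S(\rho)\ge S(G)_\rho+\sum_iS(A_i|A_i^c)_\rho.
\]
Here $S(A_i|B_i)_{\rho'}=S(A_i|B_i)_\rho$, and (M) gives $S(A_i|B_i)_\rho-S(A_i|A_i^c)_\rho\le C_0|A_i|\E^{-w/\xi}$. Hence
\begin{equation}\label{eq:grid}
S(\rho')-S(\rho)\le S(G)_{\rho'}-S(G)_\rho+C_0NR^{-2}.
\end{equation}
Since $S(G)_{\rho'}\le|G|\log q$, part (i) follows.

\medskip\noindent\emph{Proof of (ii).}
Call an integer \emph{near} if it is within distance $w$ of a marked integer. Let $E$ be the set of sites of $G$ with at least two near coordinates. Then $|E|\le D^2N(6w/a)^2$.

A site of $G\setminus E$ has one marked coordinate, and its other coordinates are not near. So $G\setminus E$ is a union of boxes $F_j$ of diameter at most $a$, whose mutual distances exceed $w$. Subadditivity gives
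\[
S(G)_{\rho'}\le\sum_jS(F_j)_\rho+|E|\log q.
\]
On the other hand, the Araki--Lieb inequality and (C) give
\begin{align*}
S(G)_\rho&\ge\sum_j\Bigl(S(F_j)_\rho-I\bigl(F_j:\textstyle\bigcup_{i<j}F_i\bigr)_\rho\Bigr)-|E|\log q\\
&\ge\sum_jS(F_j)_\rho-C_0NR^{-2}-|E|\log q.
\end{align*}
With~\eqref{eq:grid}, we obtain $S(\rho')-S(\rho)\le2|E|\log q+2C_0NR^{-2}$. This proves (ii). \qed

\subsection{Lower bounds}

\noindent\emph{Proof of (iii).}
We spread a parity constraint around a long cycle, in the manner of the four-cycle examples in~\cite{MS,GMS}. A planar square of $(4R+1)\times(4R+1)$ sites contains $R$ disjoint concentric square rings, of radii $R+1,\dots,2R$. Packing $\Lambda$ with such squares gives at least $RN/(4(4R+1)^2)\ge N/(81R)$ disjoint rings.

Divide each ring into four half-open sides, and merge two consecutive sides. This yields three arcs, any two of which are adjacent. Opposite sides are at distance greater than $R$, so no set of diameter at most $R$ meets all three arcs.

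Let $\rho$ be the following classical state. On each ring, independently, all sites of the three arcs carry the bits $u$, $v$ and $u+v$, respectively, where $u$ and $v$ are independent and uniform. All other sites carry $0$.

Suppose that $d(A,C)\ge2$. An arc that misses $B$ lies entirely in $A$ or entirely in $C$. As the arcs are pairwise adjacent, all such arcs of one ring lie on the same side, say in $A$. The bits that this ring has in $C$ can then be read off in $B$. Hence $I(A:C|B)=0$. If $d(A,C)=1$, only the rings meeting both $A$ and $C$ contribute. Each of them contributes at most $2\log2$ and contains sites of $\partial A$ and of $\partial C$. So (M) holds.

Let $\rho'$ be the state in which the three bits of each ring are independent and uniform. Then $\rho'\sim_R\rho$, and the entropy of $\rho'$ is larger by $\log2$ per ring. By~\eqref{eq:dual}, $\gamma_R(\rho)\ge\log2/(81R)\ge1/(120R)$.

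\medskip\noindent\emph{Proof of (iv).}
Let $\ell=2R+1$ and $\rho=\rho_{\ell,p}$. This state satisfies (M), (C) and (P) by Proposition~\ref{prop:markov}. Let $\rho'$ be the image under $\mathcal N$ of the maximally mixed state on $\cQ$.

By Lemma~\ref{lem:code}, any two vectors of $\cC+\unit_T$ have odd overlap. So each of them meets all three sides of $T$ and has a support of diameter at least $3R/2$. It follows that every element of $\cS$ whose support has diameter at most $R$ belongs to $\Sloc$. Hence $\rho'\sim_R\rho$.

Let $s$ be the syndrome of the error $e$. Applying Lemma~\ref{lem:entropy} to $\Sloc$ and to $\cS$, we get
\[
S(\rho')-S(\rho)\ge\sum_T\Bigl(\log2-\mathsf H\bigl(\langle z_T,e\rangle\,\big|\,s\bigr)\Bigr).
\]
By Lemma~\ref{lem:sparse}, the bit $\langle z_T,e\rangle$ is determined by $s$ if $e$ is sparse in $T$. By Lemma~\ref{lem:peierls}, this fails with probability at most $2\ell^2\E^{-2\ell}<1/100$. Fano's inequality shows that each summand is at least $1/2$. With~\eqref{eq:K} and~\eqref{eq:dual}, we conclude that
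\[
\gamma_R(\rho)\ge\frac1{32(2R+1)^2}\ge\frac1{200R^2}.
\]
This completes the proof of Theorem~\ref{thm:rates}. \qed

\appendix

\section{Technical lemmata}\label{app}

The following three statements are standard. We include their short proofs.

\begin{lem}[Entropy of a noisy stabilizer state]\label{lem:entropy}
Let $\cS'$ be a space of commuting Pauli labels, and let $\omega$ be the maximally mixed state on one of its joint eigenspaces. Let $\cS'_X$ consist of the elements supported in $X$, and let $s'_X(e)$ be the restriction of $\langle\cdot,e\rangle$ to $\cS'_X$. Then
\[
S(X)_{\mathcal N(\omega)}=(|X|-\dim\cS'_X)\log2+\mathsf H(s'_X(e)).
\]
\end{lem}

\begin{proof}
We have $\omega=2^{-N}\sum_{g\in\cS'}\pm W(g)$ with suitable signs, and the partial trace removes all terms that are not supported in $X$. So $\omega_X$ is maximally mixed on a joint eigenspace of $\cS'_X$, which has dimension $2^{|X|-\dim\cS'_X}$. An error $e$ maps it to the joint eigenspace labeled by $s'_X(e)$. Different labels give orthogonal spaces.
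\end{proof}

\begin{lem}[Cluster counting]\label{lem:peierls}
Let $p\le p_0$, $y\in\Lambda$ and $n>0$. The probability that $y$ lies in a connected set $Y$ with $|Y|\ge n$ and $|Y\cap\supp e|\ge|Y|/4$ is at most $2\E^{-2n}$.
\end{lem}

\begin{proof}
A connected set of $k$ sites containing $y$ is the range of a walk of $2(k-1)$ steps starting at $y$. So there are at most $25^{Dk}$ such sets. Each of them contains at least $k/4$ sites of $\supp e$ with probability at most $2^kp^{k/4}$. By the choice of $p_0$, the probability in question is at most $\sum_{k\ge n}\E^{-2k}\le2\E^{-2n}$.
\end{proof}

\begin{lem}[Maximum entropy principle]\label{lem:duality}
The identity~\eqref{eq:dual} holds for every state $\rho$.
\end{lem}

\begin{proof}
By the Gibbs variational principle,
\[
S(\rho\Vert\sigma_\Phi)=\max_{\rho'}\bigl(S(\rho')-S(\rho)+\tr(\rho-\rho')H_\Phi\bigr).
\]
The expression in parentheses is affine in $\Phi$. It is continuous and concave in $\rho'$, which ranges over a compact convex set. By Sion's minimax theorem~\cite{Sion}, the infimum over interactions of range $R$ can be exchanged with the maximum. This infimum is $S(\rho')-S(\rho)$ if $\rho'\sim_R\rho$, and $-\infty$ otherwise.
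\end{proof}

\begin{thebibliography}{99}\small

\bibitem{vdB} J.~van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, Commun. Math. Phys. \textbf{152}, 161 (1993).

\bibitem{BM} H.~Bomb\'in and M.~A.~Martin-Delgado, Topological quantum distillation, Phys. Rev. Lett. \textbf{97}, 180501 (2006).

\bibitem{BPT} S.~Bravyi, D.~Poulin, and B.~Terhal, Tradeoffs for reliable quantum information storage in 2D systems, Phys. Rev. Lett. \textbf{104}, 050503 (2010).

\bibitem{BT} S.~Bravyi and B.~Terhal, A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes, New J. Phys. \textbf{11}, 043029 (2009).

\bibitem{BP} W.~Brown and D.~Poulin, Quantum Markov networks and commuting Hamiltonians, arXiv:1206.0755 (2012).

\bibitem{CR} C.-F.~Chen and C.~Rouz\'e, Quantum Gibbs states are locally Markovian, arXiv:2504.02208 (2025).

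\bibitem{CPG} A.~Coser and D.~P\'erez-Garc\'ia, Classification of phases for mixed states via fast dissipative evolution, Quantum \textbf{3}, 174 (2019).

\bibitem{DKLP} E.~Dennis, A.~Kitaev, A.~Landahl, and J.~Preskill, Topological quantum memory, J. Math. Phys. \textbf{43}, 4452 (2002).

\bibitem{FR} O.~Fawzi and R.~Renner, Quantum conditional mutual information and approximate Markov chains, Commun. Math. Phys. \textbf{340}, 575 (2015).

\bibitem{GMS} D.~Geiger, C.~Meek, and B.~Sturmfels, On the toric algebra of graphical models, Ann. Statist. \textbf{34}, 1463 (2006).

\bibitem{HC} J.~M.~Hammersley and P.~Clifford, Markov fields on finite graphs and lattices, unpublished (1971).

\bibitem{HNO} H.~L.~Haselgrove, M.~A.~Nielsen, and T.~J.~Osborne, Quantum states far from the energy eigenstates of any local Hamiltonian, Phys. Rev. Lett. \textbf{91}, 210401 (2003).

\bibitem{HG} F.~Huber and O.~G\"uhne, Characterizing ground and thermal states of few-body Hamiltonians, Phys. Rev. Lett. \textbf{117}, 010403 (2016).

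\bibitem{KB} K.~Kato and F.~G.~S.~L.~Brand\~ao, Quantum approximate Markov chains are thermal, Commun. Math. Phys. \textbf{370}, 117 (2019).

\bibitem{KYL} A.~D.~Kim, T.~H.~Yang, and J.~Y.~Lee, High-temperature Gibbs states are uniformly Markovian and trivial, arXiv:2611.26626 (2026).

\bibitem{Kim} I.~H.~Kim, Long-range entanglement is necessary for a topological storage of quantum information, Phys. Rev. Lett. \textbf{111}, 080503 (2013).

\bibitem{KP} A.~A.~Kovalev and L.~P.~Pryadko, Fault tolerance of quantum low-density parity check codes with sublinear distance scaling, Phys. Rev. A \textbf{87}, 020304 (2013).

\bibitem{Kuw} T.~Kuwahara, Clustering of conditional mutual information and quantum Markov structure at arbitrary temperatures, Phys. Rev. X \textbf{15}, 041010 (2025).

\bibitem{LAR} A.~J.~Landahl, J.~T.~Anderson, and P.~R.~Rice, Fault-tolerant quantum computing with color codes, arXiv:1108.5738 (2011).

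\bibitem{Lau} S.~L.~Lauritzen, \emph{Graphical Models} (Clarendon Press, Oxford, 1996).

\bibitem{LP} M.~S.~Leifer and D.~Poulin, Quantum graphical models and belief propagation, Ann. Phys. \textbf{323}, 1899 (2008).

\bibitem{MS} F.~Mat\'u\v{s} and M.~Studen\'y, Conditional independences among four random variables I, Combin. Probab. Comput. \textbf{4}, 269 (1995).

\bibitem{Mou} J.~Moussouris, Gibbs and Markov random systems with constraints, J. Stat. Phys. \textbf{10}, 11 (1974).

\bibitem{NK} H.~Nishikawa and T.~Kuwahara, Quantum thermal states are globally Markov at any temperature, arXiv:2612.29166 (2026).

\bibitem{PH} D.~Poulin and M.~B.~Hastings, Markov entropy decomposition: a variational dual for quantum belief propagation, Phys. Rev. Lett. \textbf{106}, 080403 (2011).

\bibitem{SH} S.~Sang and T.~H.~Hsieh, Stability of mixed-state quantum phases via finite Markov length, Phys. Rev. Lett. \textbf{134}, 070403 (2025).

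\bibitem{Sion} M.~Sion, On general minimax theorems, Pacific J. Math. \textbf{8}, 171 (1958).

\bibitem{Yang} T.~H.~Yang, Improved estimate of local Markovianity for quantum Gibbs states, arXiv:2609.38007 (2026).

\bibitem{Zhou} D.~L.~Zhou, Irreducible multiparty correlations in quantum states without maximal rank, Phys. Rev. Lett. \textbf{101}, 180505 (2008).

\end{thebibliography}

\end{document}
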